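# The muon anomalous magnetic moment in the supersymmetric economical 3-3-1 model for an arbitrary $SU(3)_L$ breaking scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the one-loop superpartner contribution to the muon $g-2$ in the supersymmetric economical 3-3-1 model to all orders in the vacuum expectation values, including complex phases and slepton mixing. The result is a single integral of a rational function. We prove that, for a heavy bilepton $Y$ and given slepton masses, the $SU(3)_L$ breaking sector enters only through the mass $\sigma=g^2ww'/(2\mu_\chi)$, up to a remainder of order $1/M_Y^2$ that is uniform in $\mu_\chi$. The known mass insertion calculation describes the limit $\sigma\to0$. For large $|\sigma|$ the MSSM value is recovered, which for degenerate masses is half as large. In between, the $\tan\gamma$-enhanced term can vanish or change sign. We also derive an upper bound valid over the whole parameter space, whose leading chargino coefficient is optimal.

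## I. INTRODUCTION

The muon magnetic dipole moment (MDM), $a_\mu=(g_\mu-2)/2$, has now been measured to 127 ppb [1]. Comparison with the 2025 Standard Model prediction [2] gives
$$\Delta a_\mu=(38\pm63)\times10^{-11}.\tag{1}$$
The MDM has therefore become a constraint on new physics, and its use requires predictions that are reliable in size and sign.

In models with gauge group $SU(3)_C\times SU(3)_L\times U(1)_X$, the loops of the new gauge bosons fall as the inverse square of the $SU(3)_L$ breaking scale [3,4]. They are small, since dilepton searches place the $Z'$ at several TeV [5]. Superpartner loops can be much larger, because they are enhanced by a ratio of vacuum expectation values (VEVs) [6,7].

For the supersymmetric economical 3-3-1 model (SUSYE331) [8], these loops were studied by Binh, Huong and Long [9]. To our knowledge theirs is the only such calculation in this model. For a common superpartner mass they found about twice the MSSM value, with the sign of $\mu_\rho$, and they obtained mass limits on several slices of the parameter space. Following Ref. [10], they assumed that the $SU(3)_L$ breaking VEVs $w,w'$ are small compared with differences of gaugino and higgsino masses. Their final formulas do not contain $w$, $w'$ or $\mu_\chi$. That assumption fails when the $Z'$ is much heavier than the superpartners.

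Related work exists for Abelian extensions of the MSSM [11–13]. In particular, Ref. [12] found that the extra neutralinos decouple for a heavy $Z'$. Maximal MSSM contributions have been determined by numerical scans [7,14].

In this work we remove the assumption on $w,w'$. We obtain the one-loop result without any expansion in the VEVs, Eq. (14). We then reduce its dependence on the $SU(3)_L$ breaking sector to one parameter with a controlled error, Eqs. (17) and (19). Finally, we bound it over the whole parameter space, Eq. (24).

Section II fixes the model. Sections III, IV and V treat the neutralinos and charginos, the sleptons, and the vertices. The main results are derived in Section VI and evaluated in Section VII. Section VIII concludes.

## II. A REVIEW OF THE MODEL

The relevant superfields and their $SU(3)_L\times U(1)_X$ quantum numbers are [8]
$$L_a=(\nu_a,l_a,N_a)^T\sim(3,-\tfrac13),\qquad l^c_a\sim(1,1),$$
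$$\rho=(\rho_1^+,\rho^0,\rho_2^+)^T\sim(3,\tfrac23),\qquad \chi=(\chi_1^0,\chi^-,\chi_2^0)^T\sim(3,-\tfrac13),$$
together with $\rho'$ and $\chi'$ in the conjugate representations. We impose $R$-parity and neglect the $LL\rho$ Yukawa coupling, which generates neutrino masses. Then
$$W=-\mu_\rho\,\rho\rho'-\mu_\chi\,\chi\chi'+\sum_a y_aL_a\rho' l_a^c .\tag{2}$$
With these signs $\mu_\rho$ is the MSSM $\mu$ parameter of Ref. [7]. Gauge invariance allows one soft mass $m_\lambda$ for the $SU(3)_L$ gauginos and one, $m_B$, for the $U(1)_X$ gaugino. All four masses may be complex, and we take $\mu_\rho\ne0$.

The VEVs are $\sqrt2\langle\rho\rangle=(0,v,0)$ and $\sqrt2\langle\chi\rangle=(u,0,w)$, and similarly for the primed fields. The vacuum conditions give $u/w=u'/w'$ [8]. A single $SU(3)_L$ rotation in the 1–3 plane therefore removes both $u$ and $u'$. It leaves $\langle\rho\rangle$, $\langle\rho'\rangle$ and the muon unchanged. Thus we lose no generality by setting $u=u'=0$ and writing $w$ for $\sqrt{u^2+w^2}$, and likewise for $w'$. The remaining VEVs are taken positive. We define
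$$(b,b',c,c')=\frac{g}{\sqrt2}(v,v',w,w'),\qquad M^2=\frac{c^2+c'^2}{2},\qquad \tan\gamma=\frac{v}{v'} .$$
Then $M_W^2=(b^2+b'^2)/2$, $M_Y^2=M^2+M_W^2$ and $m_\mu=yv'/\sqrt2$, where $y=y_2$. Our $\tan\gamma$ is the ratio that enhances $y$.

Let $t=\tan\theta_W$ and $r=4/(3-t^2)$. The $U(1)_X$ coupling obeys $g_X^2=3t^2g^2/(3-t^2)$, and the coupling $g'$ of Ref. [9] is $\sqrt6\,g_X$. The charge vectors $(gT_3,gT_8,g_XX)$ of $\mu_L$, $\mu^c$, $\rho'^0$ and $\chi_2^0$ are, respectively,
$$q_L=\Big(-\frac g2,\frac{g}{2\sqrt3},-\frac{g_X}3\Big),\quad q_R=(0,0,g_X),\quad q_H=-q_L-q_R,\quad q_\chi=-\frac{\sqrt r\,g}{2}\,n .$$
Here $n=(0,\sqrt{1-t^2/3},\,t/\sqrt3)$ is the unit vector along the $Z'$, and
$$(n\cdot q_L,\;n\cdot q_R,\;n\cdot q_H)=\frac{\sqrt r\,g}{4}\,(1-t^2,\;2t^2,\;-1-t^2).\tag{3}$$
The plane orthogonal to $n$ contains the MSSM wino and bino. For numbers we use $t^2=0.3$ and $g^2=0.425$, so that $g_X^2=g^2/3$.

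## III. THE NEUTRALINO AND CHARGINO SECTORS

The mass matrices follow from Eq. (2), the soft masses and the couplings $-\sqrt2\,g\,\phi^\dagger T^a\lambda^a\psi$, together with their $U(1)_X$ analogue.

### A. The neutralino sector

The four states $\lambda_4,\lambda_5,\tilde\chi_1^0,\tilde\chi_1'^0$ do not couple to the muon and do not mix with the other seven. In the basis $(\lambda_3,\lambda_8,\lambda_B,\tilde\rho^0,\tilde\rho'^0,\tilde\chi_2^0,\tilde\chi_2'^0)$, and with $X_0={\rm diag}(m_\lambda,m_\lambda,m_B)$,
$$X_N=\begin{pmatrix}X_0&-vq_H&v'q_H&wq_\chi&-w'q_\chi\\-vq_H^T&0&-\mu_\rho&0&0\\v'q_H^T&-\mu_\rho&0&0&0\\wq_\chi^T&0&0&0&-\mu_\chi\\-w'q_\chi^T&0&0&-\mu_\chi&0\end{pmatrix}.\tag{4}$$

### B. The chargino sector

The $5\times5$ matrix splits into two blocks,
$$X_W=\begin{pmatrix}m_\lambda&b\\b'&\mu_\rho\end{pmatrix},\qquad X_Y=\begin{pmatrix}m_\lambda&b&c'\\b'&\mu_\rho&0\\c&0&\mu_\chi\end{pmatrix}.\tag{5}$$
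The rows refer to $(\lambda_W^-,-\tilde\rho_1'^-)$ and $(\lambda_Y^-,-\tilde\rho_2'^-,\tilde\chi^-)$. The columns refer to $(\lambda_W^+,\tilde\rho_1^+)$ and $(\lambda_Y^+,\tilde\rho_2^+,-\tilde\chi'^+)$.

### C. Exact gaugino propagators

We shall not need the eigenvalues. For each of the three matrices $X$, and for $s=k^2>0$, let $F(s)$ and $P(s)$ be the gaugino blocks of $X(X^\dagger X+s)^{-1}$ and $(X^\dagger X+s)^{-1}$. They are numbers for the charginos and $3\times3$ matrices for the neutralinos. Let $G$ be the gaugino block of
$$(\mathbf X+ik)^{-1},\qquad \mathbf X=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix}.$$
The upper right block of $G$ is $F$, and its lower right block is $-ikP$. Since $\mathbf X$ is Hermitian, the operator norms satisfy
$$\|G\|\le1/k,\qquad\|ikG-1\|\le1 .\tag{6}$$

For a higgsino pair $h=\rho,\chi$, let $X_{22}$ be its mass block, let $X_{12},X_{21}$ be its mixing blocks with the gauginos, and put $D_h=|\mu_h|^2+s$. Then
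$$\begin{pmatrix}ik&X_{22}\\X_{22}^\dagger&ik\end{pmatrix}^{-1}=\frac1{D_h}\begin{pmatrix}-ik&X_{22}\\X_{22}^\dagger&-ik\end{pmatrix}.$$
Eliminating the higgsinos by block inversion gives
$$G^{-1}=\begin{pmatrix}ikZ_-&\mathfrak m\\\mathfrak m^\dagger&ikZ_+\end{pmatrix},\qquad P=(sZ_++\mathfrak m^\dagger Z_-^{-1}\mathfrak m)^{-1},\qquad F=Z_-^{-1}\mathfrak mP .\tag{7}$$
Each pair adds $X_{12}X_{12}^\dagger/D_h$ to $Z_-$, adds $X_{21}^\dagger X_{21}/D_h$ to $Z_+$, and adds $-X_{12}X_{22}^\dagger X_{21}/D_h$ to $\mathfrak m$. For the $Y$ block,
$$\mathfrak m=m_\lambda-\frac{bb'\mu_\rho^*}{D_\rho}-\frac{cc'\mu_\chi^*}{D_\chi},\quad Z_-=1+\frac{b^2}{D_\rho}+\frac{c'^2}{D_\chi},\quad Z_+=1+\frac{b'^2}{D_\rho}+\frac{c^2}{D_\chi}.\tag{8}$$
The $W$ block is obtained by setting $c=c'=0$. For the neutralinos,
$$\mathfrak m=X_0-\frac{2vv'\mu_\rho^*}{D_\rho}q_Hq_H^T-\frac{r\,cc'\mu_\chi^*}{D_\chi}nn^T,\qquad Z_\pm=1+\frac{v^2+v'^2}{D_\rho}q_Hq_H^T+\frac{rM^2}{D_\chi}nn^T.\tag{9}$$

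The same inversion gives $(sX_{21}P-X_{22}X_{12}^\dagger F)/D_h$ for the higgsino–gaugino block of $X(X^\dagger X+s)^{-1}$. Its $\tilde\rho'$ row equals $-b'H$ for the charginos and $-v'q_H^TH$ for the neutralinos, where
$$H=\frac{\mu_\rho\tan\gamma\,F-sP}{|\mu_\rho|^2+s}.\tag{10}$$

## IV. SMUON AND SNEUTRINO MASSES

We allow arbitrary positive definite mass-squared matrices $\mathcal M^2$ for the charged sleptons and for the sneutrinos $(\tilde\nu_a,\tilde N_a^*)$. They include the $D$-terms and any flavour or left–right mixing [15]. The indices $L,R,W,Y$ denote the entries belonging to $\tilde\mu_L,\tilde\mu_R,\tilde\nu_\mu,\tilde N_\mu^*$. Without flavour mixing,
$$\mathcal M^2_{LR}=m_\mu(A_\mu^*-\mu_\rho\tan\gamma),\qquad m_{\tilde N}^2-m_{\tilde\nu}^2=\tfrac14g^2(w^2-w'^2).\tag{11}$$

The sleptons will enter through the matrix functions
$$K_{pq}(s)=s^q(\mathcal M^2)^{p+1}(\mathcal M^2+s)^{-p-q-2}.$$
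For an eigenvalue $m_\phi^2$, the substitution $s=m_\phi^2(1-z)/z$ turns $K_{pq}\,ds$ into $z^p(1-z)^q\,dz$ with $0<z<1$.

As in Ref. [9], the parameters above are treated as free. We do not impose the further restrictions that come from the Higgs spectrum [16].

## V. MUON–NEUTRALINO–SMUON AND MUON–CHARGINO–SNEUTRINO VERTICES

Put $\phi_W=\tilde\nu_\mu$ and $\phi_Y=\tilde N_\mu$, and let $\psi_V^-$ be the second row state of $X_V$. In two-component notation,
$$\begin{aligned}-\mathcal L={}&\sum_{V=W,Y}\big(g\,\phi_V^*\lambda_V^+\mu_L-y\,\phi_V\psi_V^-\mu^c\big)+\mu_L\big(\sqrt2\,q_L\!\cdot\!\lambda\,\tilde\mu_L^*+y\tilde\rho'^0\tilde\mu_R^*\big)\\&+\mu^c\big(\sqrt2\,q_R\!\cdot\!\lambda\,\tilde\mu_R+y\tilde\rho'^0\tilde\mu_L\big)+{\rm H.c.}\end{aligned}\tag{12}$$

## VI. THE SUSY CONTRIBUTION TO THE MUON MDM

### A. Mass eigenstates

Consider $-\mathcal L=\alpha_L\phi^*\psi\mu_L+\alpha_R\phi\psi'\mu^c+{\rm H.c.}$, where $\psi,\psi'$ form a chargino of mass $m_i$, or $\psi=\psi'$ is a neutralino. In Feynman parameter form, the standard results for $m_\mu\ll m_\phi$ (Eqs. (1.5) and (1.6) of Ref. [7]) are
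$$a_\mu=\frac{m_\mu}{16\pi^2}\int_0^1dz\,\eta(z)\,\frac{m_\mu(1-z)(|\alpha_L|^2+|\alpha_R|^2)+2m_i\,{\rm Re}(\alpha_L\alpha_R)}{m_i^2+s}.\tag{13}$$
Here $s=m_\phi^2(1-z)/z$, with $\eta=z$ for a chargino and $\eta=-(1-z)$ for a neutralino.

### B. Weak eigenstates

Sums over mass eigenstates can be written as matrix functions in the weak basis [17]. If $U^*XV^\dagger$ is diagonal, then
$$\sum_i\frac{U_{ia}V_{ib}\,m_i}{m_i^2+s}=[X(X^\dagger X+s)^{-1}]_{ab},\qquad\sum_i\frac{V_{ia}^*V_{ib}}{m_i^2+s}=[(X^\dagger X+s)^{-1}]_{ab}.$$
We insert Eq. (12) into Eq. (13) and use $s$ as the integration variable. The terms $|\alpha_{L,R}|^2$ with two gauge couplings give $P$. The terms $\alpha_L\alpha_R$ with two gauge couplings give $F$. Those with one gauge and one Yukawa coupling give $H$, through Eq. (10) and the relations $gyb'=g^2m_\mu$ and $\sqrt2\,yv'=2m_\mu$.

All other terms contain at least three powers of $m_\mu$ or $y$, and four if the left–right mixing is proportional to $m_\mu$. Dropping only these, we obtain
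$$\boxed{\begin{aligned}a_\mu^{\rm SUSY}=\frac{m_\mu^2}{16\pi^2}\int_0^\infty\! ds\;{\rm Re}\Big\{&g^2\sum_{V=W,Y}\big[K_{11}^{VV}P_V+2K_{10}^{VV}H_V\big]\\&+\sum_{f=L,R}\big[4K_{01}^{ff}\,q_H^TH_Nq_f-2K_{02}^{ff}\,q_f^TP_Nq_f\big]-\frac4{m_\mu}K_{01}^{LR}\,q_L^TF_Nq_R\Big\}.\end{aligned}}\tag{14}$$
Together with Eqs. (7)–(10), this expresses the MDM in terms of the Lagrangian parameters. We have not expanded in any VEV or mixing angle.

As a check, remove the soft terms and $\mu_{\rho,\chi}$, and set $v=v'$, $w=w'$. Then $F=0$ and $H=-P=-(s+M_V^2)^{-1}$, where $M_V^2$ is the gauge boson mass-squared matrix. For light sleptons, each massive vector multiplet contributes, in units of $m_\mu^2/(16\pi^2M_V^2)$,
$$-\tfrac56g^2\quad(W,Y),\qquad\qquad\tfrac43\,(q_L^2+q_R^2+3q_Lq_R)\quad(Z,Z').\tag{15}$$
In the second expression $q_{L,R}$ are the components along the mass eigenstate. These are exactly the negatives of the known gauge boson loops [18]. The sum vanishes, as unbroken supersymmetry requires [19]. The photon multiplet is not part of this check, since its mass is not large compared with $m_\mu$.

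### C. Dependence on the $SU(3)_L$ breaking sector

Define
$$\sigma=\frac{cc'}{\mu_\chi}=\frac{g^2ww'}{2\mu_\chi},\qquad\omega=\min(c,c'),\qquad\Lambda=\max(|m_\lambda|,|m_B|)+\frac{2M_W^2}{|\mu_\rho|}.$$
At fixed slepton masses, Eq. (11) shows that $\omega/M_Y\to1$ as $M_Y\to\infty$.

We call the *reduced model* the one in which the $\chi,\chi'$ higgsinos are deleted and
$$m_\lambda\to m_\lambda-\sigma\ \text{ in }X_Y,\qquad X_0\to X_0-r\sigma\,nn^T\ \text{ in }X_N.\tag{16}$$
Its propagators are $G_\sigma$, and its value of Eq. (14) is $a^{\rm red}(\sigma)$. Seesaw shifts of this kind appear in the perturbative masses of Ref. [10]. Here neither $|\sigma|$ nor $M/|\mu_\chi|$ is assumed small. We show that, for every $\mu_\chi$,
$$\|G-G_\sigma\|\le\frac{(k+\Lambda)^2}{k\,\omega^2},\qquad\quad\big|a_\mu^{\rm SUSY}-a^{\rm red}(\sigma)\big|\le\frac{\kappa}{\omega^2}.\tag{17}$$
The constant $\kappa$ depends on $m_\lambda,m_B,\mu_\rho,v,v'$ and $\mathcal M^2$, but not otherwise on $\mu_\chi,w,w'$.

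The $W$ block is the same in both models. In the other two blocks, write $G^{-1}=T-\Sigma$ and $G_\sigma^{-1}=T-\Sigma_\sigma$. The matrix $T$ contains $ik$, the soft masses and the $\rho$ higgsino terms. Each of $b^2$, $b'^2$ and $(v^2+v'^2)|q_H|^2$ is at most $2M_W^2$, so $\|T-ik\|\le\Lambda$. Equation (6) then gives
$$\|G\Sigma\|=\|G(T-ik)+ikG-1\|\le1+\Lambda/k,$$
and the same bound holds for $\Sigma_\sigma G_\sigma$. Moreover,
$$G-G_\sigma=G\Sigma\,\big(\Sigma_\sigma^{-1}-\Sigma^{-1}\big)\,\Sigma_\sigma G_\sigma,\tag{18}$$
where for the neutralinos the inverses are taken on the subspace along $n$. It remains to prove that $\|\Sigma^{-1}-\Sigma_\sigma^{-1}\|\le k/\omega^2$.

Let $\mathbf e=\begin{pmatrix}0&\mu_\chi^*\\\mu_\chi&0\end{pmatrix}$. In the $Y$ block, Eq. (8) gives
$$\Sigma_\sigma^{-1}=\frac{\mathbf e}{cc'},\qquad\Sigma^{-1}=\frac{\mathbf e}{cc'}+ik\,{\rm diag}(c'^{-2},c^{-2}),$$
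which proves the claim. In the neutral block put $S=cc'/M^2\le1$. Equation (9) gives $\Sigma=rM^2(S\mathbf e-ik)/D_\chi$ and $\Sigma_\sigma=rM^2S\,\mathbf e^{-1}$. Both are functions of the Hermitian matrix $\mathbf e$, whose eigenvalues are $e=\pm|\mu_\chi|$. Hence $\Sigma^{-1}-\Sigma_\sigma^{-1}$ is normal, with eigenvalues
$$\frac{ik\,(e-iSk)}{rM^2S\,(Se-ik)} .$$
Their modulus is at most $k/(rM^2S^2)\le k/\omega^2$. This proves the first inequality in Eq. (17).

That inequality bounds the change in $F$ by $(k+\Lambda)^2/(k\omega^2)$, and the change in $P$ by $(k+\Lambda)^2/(s\omega^2)$. In Eq. (14) the coefficients of $F$ are bounded at $s=0$, those of $P$ are $O(s)$ there, and all are $O(s^{-2})$ at infinity. The integral of the bounds therefore converges, which gives the second inequality.

The two ends of the reduced model are as follows.

- **$\sigma=0$.** The gauginos do not feel the breaking of $SU(3)_L$. This is the situation described by the mass insertion formulas of Ref. [9].
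- **$|\sigma|\to\infty$.** In the $Y$ block, $\|G_\sigma\|\le1/(|\sigma|-\Lambda)$. In the neutral block, $G_\sigma$ tends to $G_\infty$, the inverse of $T$ restricted to the plane orthogonal to $n$. This is the MSSM propagator.

In the second case, the argument of Eq. (18) gives $\|G_\sigma-G_\infty\|\le(1+\Lambda/k)^2/(r|\sigma|)$ for the neutralinos. The neutralino coefficients in Eq. (14) have one more power of $s$ at the origin than stated above, so this bound is also integrable. The case $\mu_\chi=0$ follows by continuity. Consequently
$$a_\mu^{\rm SUSY}=a_\mu^{\rm MSSM}+O(1/|\sigma|)+O(1/\omega^2).\tag{19}$$
The MSSM is evaluated with the same slepton propagators, with $\tan\gamma$ in place of $\tan\beta$, and with
$$\mu=\mu_\rho,\qquad M_2=m_\lambda,\qquad M_1=\tfrac13t^2m_\lambda+(1-\tfrac13t^2)m_B .$$

Decoupling is thus governed by $M_Y^2/\mu_\chi$, and a large $M_Y$ alone does not ensure it. In the reduced model the $\tilde Y$ loop is precisely the MSSM chargino loop with $M_2\to m_\lambda-\sigma$ and $\tilde\nu\to\tilde N$. It has no suppression by $M_Y$.

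### D. An upper bound

Let $m$ be the smallest of $|\mu_\rho|$, the chargino masses and the slepton masses. No condition is placed on the neutralino masses. Let $\Delta$ be the norm of the left–right block of $\mathcal M^2$, restricted to the states that mix with the smuons. We return to the variable $z$, so that $s\ge m^2(1-z)/z$.

*Charginos.* We have $|F_V|\le\sum_ip_i\,m_i/(m_i^2+s)$, where $p_i=|U_{i1}V_{i1}|$ and $\sum_ip_i\le1$. The resulting integrand decreases with $s$, so we may set $s=m^2(1-z)/z$. The Cauchy–Schwarz inequality and Eq. (A2) give
$$\int_0^1dz\,\frac{z\,|\mu_\rho|\,m_i}{(|\mu_\rho|^2+s)(m_i^2+s)}\le\frac1{4m^2}.$$
The terms without $\tan\gamma$ in each block are $\int dz\,zP_V(1-z-2s/D_\rho)$. Since $0\le P_V\le(m^2+s)^{-1}$, they lie between $-1/(4m^2)$ and $1/(12m^2)$. Adding the two blocks gives
$$|a_\mu^{\chi^\pm}|\le\frac{g^2m_\mu^2}{16\pi^2m^2}\Big(\tan\gamma+\frac12\Big).\tag{20}$$

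The coefficient of $\tan\gamma$ cannot be lowered, whatever the value of $M_Y$. To see this, take $m_\lambda=\mu_\rho=m_{\tilde\nu}=m_{\tilde N}\gg M_W$ and let $\mu_\chi\to\infty$. Each block then contributes $\frac12\tan\gamma$.

*Neutralinos.* For any spectrum, $\|F_N\|\le1/(2k)$ and $\|P_N\|\le1/s$. The three integrals needed for the terms diagonal in $f$ satisfy
$$\int_0^1\!dz\,\frac{(1-z)|\mu_\rho|}{2kD_\rho}\le\frac{\pi}{32m^2},\qquad\int_0^1\!dz\,\frac{1-z}{D_\rho}\le\frac1{6m^2},\qquad\int_0^1\!dz\,\frac{(1-z)^2}{s}\le\frac1{6m^2},\tag{21}$$
where the first follows from Eq. (A3).

For the last term of Eq. (14), set $\mathcal R_i=[zm_i^2+(1-z)\mathcal M^2]^{-1}$. A neutralino of mass $m_i$ contributes $\int dz\,z(1-z)\,m_i(\mathcal R_i)_{LR}$, with a weight; the moduli of the weights sum to at most $|q_L||q_R|$. Let $\Pi$ be $+1$ on left-handed and $-1$ on right-handed sleptons. Then
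$$\mathcal R_i-\Pi\mathcal R_i\Pi=(1-z)\,\mathcal R_i\,(\Pi\mathcal M^2\Pi-\mathcal M^2)\,\Pi\mathcal R_i\Pi .$$
Taking the $LR$ entry and maximizing over $m_i$ gives
$$m_i|(\mathcal R_i)_{LR}|\le\frac{(1-z)\,m_i\Delta}{[zm_i^2+(1-z)m^2]^2}\le\frac{3\sqrt3\,\Delta}{16\,m^3\sqrt{z(1-z)}}.\tag{22}$$
Since $\int_0^1\sqrt{z(1-z)}\,dz=\pi/8$, we find
$$|a_\mu^{\chi^0}|\le\frac{m_\mu^2}{16\pi^2m^2}\Big[\Big(\frac\pi8\tan\gamma+\frac23\Big)|q_H|\big(|q_L|+|q_R|\big)+\frac{|q_L|^2+|q_R|^2}3+\frac{3\sqrt3\,\pi}{32}|q_L||q_R|\frac{\Delta}{m_\mu m}\Big].\tag{23}$$
With $(|q_L|^2,|q_R|^2,|q_H|^2)=g^2(10,9,13)/27$, the total is
$$|a_\mu^{\rm SUSY}|\le\frac{g^2m_\mu^2}{16\pi^2m^2}\Big[1.33\tan\gamma+1.29+0.18\,\frac{\Delta}{m_\mu m}\Big].\tag{24}$$
This holds for all VEVs, gaugino masses, phases and slepton mixings. We do not claim that its neutralino part is optimal.

## VII. NUMERICAL ESTIMATES

All numbers in this section are direct evaluations of the closed forms shown. The overall scale is $g^2m_\mu^2/16\pi^2=3.0\times10^{-11}\ {\rm TeV}^2$.

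### A. Degenerate masses

We take the benchmark of Ref. [9]: $m_\lambda=m_B=\mu_\rho=m_S$, all slepton masses equal to $m_S$, and $A_\mu=0$. Equation (11) then gives $w=w'$. At leading order in $M_W/m_S$ and in the smuon mixing, the enhanced term is
$$a_\mu^{\rm SUSY}=\frac{g^2m_\mu^2\tan\gamma}{16\pi^2m_S^2}\;C .$$
In units where $m_S=1$,
$$K_{10}=\frac1{(1+s)^3},\qquad K_{01}^{ff}=\frac s{(1+s)^3},\qquad K_{01}^{LR}=m_\mu\tan\gamma\,\frac{s(2-s)}{(1+s)^4}.$$
For real $\sigma$, put $x=1-\sigma/m_S$ and $x'=1-r\sigma/m_S$. In the reduced model, Eqs. (3) and (14) give
$$C(\sigma)=\frac{5+t^2}{12}+2xI(x^2)-\frac{r x'}4\Big\{(1+t^2)^2J(x'^2)+2t^2(1-t^2)\Big[(2+x'^2)J(x'^2)-\frac16\Big]\Big\}.\tag{25}$$
The functions $I$ and $J$ are given in the Appendix. The three terms are the MSSM, $\tilde Y$ and $\tilde Z'$ contributions.

| $\sigma/m_S$ | $0$ | $-1$ | $-8$ | $\pm\infty$ | $8$ | $3$ | $2$ | $3/2$ |
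|---|---|---|---|---|---|---|---|---|
| $C$ | 0.877 | 0.704 | 0.507 | 0.442 | 0.357 | 0.170 | −0.012 | −0.175 |

At $\sigma=0$ we have $g^2C/2=\frac49g^2-\frac1{324}g'^2$. The $g^2$ term agrees with Eq. (33) of Ref. [9]. The $g'^2$ term is given there as $+g'^2/648$, a difference of 2% in the total. To be near this limit with $M=4$ TeV and $m_S=500$ GeV, one needs $|\mu_\chi|\gg M^2/m_S=32$ TeV.

For large $|\sigma|$,
$$C=\frac{5+t^2}{12}-\Big[\frac23-\frac{(1+t^2)^2}{24}\Big]\frac{m_S}{\sigma}+O\Big(\frac{m_S^2}{\sigma^2}\Big).\tag{26}$$
Thus, when $|\mu_\chi|\lesssim M$ and $M\gg m_S$, the result of Ref. [9] is too large by a factor of about two. If $\mu_\chi$ grows in proportion to $M$, the MSSM is approached only as $1/M$.

The table also shows that $C$ has a zero in the range $2m_S<\sigma<3m_S$, where no superpartner in the loops is lighter than $m_S$. Just below the zero, the enhanced term has the sign opposite to $\mu_\rho$. Such values need $\mu_\chi$ larger than $M$, and hence a cancellation between $|\mu_\chi|^2$ and the soft Higgs masses.

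The dependence on finite $M$ can also be kept exactly. The $\tilde Y$ term of Eq. (25) is then averaged over the two eigenvalues $x$ of $m_S^{-1}\begin{pmatrix}m_S&M\\M&\mu_\chi\end{pmatrix}$, weighted by their gaugino fractions. The $\tilde Z'$ term is treated in the same way with $M\to\sqrt r\,M$. For $M=4$ TeV and $m_S=500$ GeV, this gives $C=0.43$ at $\mu_\chi=500$ GeV and $|C|<0.01$ at $\mu_\chi=16$ TeV.

### B. Bounds on masses

At two standard deviations, Eq. (1) allows $-88<10^{11}\,a_\mu^{\rm SUSY}<164$. For the benchmark with $\tan\gamma=60$, this requires $m_S\gtrsim980$ GeV at $\sigma=0$, but only $m_S\gtrsim700$ GeV at large $|\sigma|$. Near the zero of $C$, the enhanced term gives no limit.

Equation (24) applies away from the benchmark. Without flavour mixing, and for $A_\mu=0$ and $|\mu_\rho|\le2m$, it gives
$$|a_\mu^{\rm SUSY}|\le\Big(\frac{1\ {\rm TeV}}{m}\Big)^2\times\begin{cases}3.0\times10^{-10},&\tan\gamma=5,\\3.1\times10^{-9},&\tan\gamma=60.\end{cases}$$
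In this class, the value $2.08\times10^{-9}$ used in Ref. [9] requires $m\le0.38$ TeV and $m\le1.22$ TeV, respectively. Conversely, every such spectrum lies inside the present band once $m$ exceeds 0.6 TeV and 1.9 TeV, respectively.

These limits are at one loop. We have not included higher orders, which in the MSSM are of order 10% [7,20], or direct collider searches.

## VIII. CONCLUSIONS

We have obtained the one-loop superpartner contribution to the muon MDM in the SUSYE331 model without expanding in the VEVs. In the supersymmetric limit it cancels the $W$, $Y$, $Z$ and $Z'$ loops, as it must.

For a heavy bilepton and given slepton masses, the $SU(3)_L$ breaking sector acts only through $\sigma=g^2ww'/(2\mu_\chi)$, with an error of order $1/M_Y^2$ that is uniform in $\mu_\chi$. The doubling of the MSSM value found in Ref. [9] occurs at small $\sigma$. It disappears for large $|\sigma|$, and at intermediate $\sigma$ the enhanced term can be cancelled or reversed. Equation (24) limits the contribution over the whole parameter space, and its leading chargino coefficient is optimal for any bilepton mass.

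## APPENDIX

The functions in Eq. (25) are
$$I(\xi)=\int_0^\infty\frac{ds}{(\xi+s)(1+s)^4}=\frac1{3(\xi-1)}-\frac1{2(\xi-1)^2}+\frac1{(\xi-1)^3}-\frac{\ln\xi}{(\xi-1)^4},$$
$$J(\xi)=\int_0^\infty\frac{s\,ds}{(\xi+s)(1+s)^4}=\frac13-\xi I(\xi).$$
In particular $I(1)=1/4$ and $J(1)=1/12$.

For the bounds, let $\alpha,\beta>0$ and $\ell>p>0$, and suppose that
$$(\ell+j)(\beta+j)\le(\ell-p+j)(\alpha+\beta+j)\quad\text{for all integers }j\ge0.$$
Then, for $\xi\ge1$,
$$\int_0^1dz\,\frac{z^{\alpha-1}(1-z)^{\beta-1}\,\xi^p}{(z\xi+1-z)^\ell}\le B(\alpha,\beta),\tag{A1}$$
where $B$ is the Euler beta function. To prove this, put $\tau=1-1/\xi$ and expand $(z\xi+1-z)^{-\ell}=\xi^{-\ell}[1-(1-z)\tau]^{-\ell}$. With $(\cdot)_j$ the rising factorial, the integral equals
$$B(\alpha,\beta)\,\xi^{p-\ell}\sum_{j\ge0}\frac{(\ell)_j(\beta)_j}{(\alpha+\beta)_j}\frac{\tau^j}{j!}\;\le\;B(\alpha,\beta)\,\xi^{p-\ell}\sum_{j\ge0}(\ell-p)_j\frac{\tau^j}{j!}=B(\alpha,\beta).$$
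The hypothesis holds for $(\alpha,\beta,p,\ell)=(4,1,1,2)$ and $(\frac52,\frac32,\frac12,1)$. These choices give
$$\int_0^1dz\,\frac{z^3\,\xi}{(z\xi+1-z)^2}\le\frac14,\tag{A2}$$
$$\int_0^1dz\,\frac{z^{3/2}(1-z)^{1/2}\sqrt\xi}{z\xi+1-z}\le\frac\pi{16}.\tag{A3}$$
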